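\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[A Wronskian proof of generic ordinarity]{A Wronskian proof of generic ordinarity for Katz's family of hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Settling a conjecture of Katz, Zhu proved that the family $y^2=x^d+\alpha x+t$ is generically ordinary in characteristic $p$ when $\alpha$ has nonzero reduction and $p$ exceeds an explicit quadratic bound $P^+(d)$. We give a short proof of this theorem, with the same bound. Integration by parts replaces the Hasse--Witt matrix by the Wronskian matrix of polynomials whose degrees are distinct and less than $p$, and such a matrix is invertible. We also determine all primes $p>d$ at which generic ordinarity fails.
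\end{abstract}

\maketitle

\section{Introduction and statement of results}

A smooth projective curve of genus $g$ in characteristic $p$ is called \emph{ordinary} when its Jacobian has $p$-rank $g$. For hyperelliptic curves there is a classical test, the \emph{Hasse--Witt criterion} (see \cite{Man61,Yui78,AH19}). Let $f(x)$ be separable of degree $2g+1$ or $2g+2$ over a field of odd characteristic $p$. Then the curve $y^2=f(x)$ is ordinary if and only if the matrix
\begin{equation}\label{E:M}
M=\Bigl([x^{pi-j}]\,f^{(p-1)/2}\Bigr)_{1\le i,j\le g}
\end{equation}
is invertible. Here $[x^m]$ extracts the coefficient of $x^m$. This criterion is the only outside result that our proofs use.

In a lecture of 2018, Katz \cite{Kat18} predicted that the generic member of the family $y^2=x^d-dx+t$ is ordinary as soon as $p$ exceeds some quadratic polynomial in $d$. Zhu \cite{Zhu26a} confirmed this, in the more general form stated below.

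\begin{notation}
Throughout, $g\ge2$ and $d\in\{2g+1,2g+2\}$. For an algebraic integer $\alpha$ put $F=\Q(\alpha)$, and let $\cC_\alpha$ be the family of genus-$g$ curves $y^2=x^d+\alpha x+t$ over
\[
\cS^\circ=\Spec\cO_F\bigl[1/2,\,t,\,\disc_x(x^d+\alpha x+t)^{-1}\bigr].
\]
It is \emph{generically ordinary} at a prime $\fp$ of $F$ if the generic fiber of its reduction modulo $\fp$ is ordinary. Put
\[
P^+(d)=
\begin{cases}
d^2-4d+2&\text{for $d$ odd},\\
(d^2-3d+2)/2&\text{for $d$ even},
\end{cases}
\qquad
w(j,k)=(2k-1)d+2j.
\]
\end{notation}

\begin{theorem}[{Zhu \cite[Theorem 1.3]{Zhu26a}}]\label{T:main}
Suppose that $\alpha\ne0$ is an algebraic integer, and that $p>P^+(d)$ is a prime not dividing $N_{F/\Q}(\alpha)$. Then $\cC_\alpha\to\cS^\circ$ is generically ordinary at all primes $\fp$ of $F$ above $p$.
\end{theorem}

Since $P^+(d)>d$, the choice $\alpha=-d$ gives Katz's conjecture. Our purpose is to give a simpler proof of Theorem~\ref{T:main}. The proof uses the bound on $p$ only through a divisibility condition, which turns out to be necessary as well.

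\begin{theorem}\label{T:exact}
Let $\kappa$ be a field of characteristic $p>d$ and let $a\in\kappa^\times$. The curve $y^2=x^d+ax+t$ over $\kappa(t)$ is ordinary if and only if
\begin{equation}\label{E:star}
p\nmid w(j,k)\quad\text{for all integers $j,k\ge1$ with $j+k\le d/2$.}\tag{$*$}
\end{equation}
\end{theorem}

\begin{remark}
For odd $d$ we have $P^+(d)=w(1,g-1)$, so generic ordinarity fails at $p=P^+(d)$ whenever this number is prime. This explains the numerical examples in \cite[Remark 1.5]{Zhu26a}. For even $d$ the bound can be lowered; see Corollary~\ref{C:even}.
\end{remark}

Explicit generically ordinary families go back to Miller \cite{Mil72}, in whose examples $M$ has one nonzero entry in each row and column. For $\cC_\alpha$, Zhu finds the leading coefficient of $\det M$ by sorting the terms of the Leibniz expansion. That coefficient is then compared with a determinant of binomial coefficients with rational arguments, which is evaluated as a product, and the primes that survive cancellation in the product are bounded. The sequel \cite{Zhu26b} applies the leading coefficient method to $y^2=h(x)+t$ for a generic $h$ of odd degree.

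Our argument needs no binomial determinant. We work with the single column of coefficients $[x^{pi-1}]$ of a slightly higher power of $f$, and show that a linear relation among the rows of $M$ is also a relation among the rows of the Wronskian matrix of this column.

The following ingredients are not new. Leading terms in $t$ and a Vandermonde determinant also occur in \cite{Zhu26a}. So do the integers $w(j,k)$, up to sign, and the sufficiency of \eqref{E:star} could be extracted from the product formula given there. Treating $[x^{pi-1}]$ as an integral over a cycle is an idea of Manin \cite{Man61}, developed by Schechtman and Varchenko \cite{SV19}. Recurrences obtained by differentiating powers of $f$ are standard in computations of Hasse--Witt matrices \cite{HS14}. Wronskian matrices of periods appear in Dwork's description of Frobenius (see \cite{Vla24}), and the calculation of the leading term of a Wronskian is classical (see \cite{BD10}). Our contribution is the reduction of Theorem~\ref{T:main} to that calculation, together with the necessity of \eqref{E:star}.

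Section~\ref{S:W} shows that the Wronskian is nonzero, and Section~\ref{S:HW} deduces that $M$ is invertible. Section~\ref{S:final} begins with the proof of Theorem~\ref{T:main}. The rest of that section proves Theorem~\ref{T:exact} and a corollary, neither of which is needed for Theorem~\ref{T:main}.

\section{Nonvanishing of a Wronskian}\label{S:W}

From now on $\kappa$ is a field of characteristic $p>d$, and
\[
f=x^d+ax+t\quad(a\in\kappa^\times),\qquad n=\frac{p-1}{2},\qquad N=n+g-1.
\]
Note that $N<p$. For $1\le i\le g$ define
\[
\boxed{\Phi_i(t)=[x^{pi-1}]\,f^N\in\kappa[t].}
\]

\begin{lemma}\label{L:degree}
If \eqref{E:star} holds, then $\Phi_1,\dots,\Phi_g$ are nonzero, and their degrees are distinct and less than $p$.
\end{lemma}

\begin{proof}
Fix $i$ and divide $pi-1$ by $d$, say $pi-1=dq+r$. Since $d\nmid pi$, the remainder satisfies $0\le r\le d-2$.

We first show that $q+r\le N$. Put $j=d-1-r$ and $k=n-q$. Then $1\le j\le d-1$ and
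\[
w(j,k)=pd-2(dq+r+1)=p(d-2i).
\]
In particular $w(j,k)\ge p>d$. This forces $k\ge1$, since $k\le0$ would give $w(j,k)\le 2j-d<d$. Now \eqref{E:star} implies $j+k>d/2$, that is, $j+k\ge d-g$. Hence
\[
q+r=n+d-1-(j+k)\le N.
\]

Put $e_i=N-q-r\ge 0$. In the trinomial expansion of $f^N$, the terms of degree $pi-1$ in $x$ are multiples of $(x^d)^{q-m}(ax)^{r+dm}\,t^{e_i-(d-1)m}$ with $m\ge0$. Therefore
\[
\Phi_i=\frac{N!}{q!\,r!\,e_i!}\,a^r\,t^{e_i}+\text{terms of lower degree}.
\]
The displayed coefficient is nonzero because $N<p$ and $a\ne0$, so $\deg\Phi_i=e_i<p$. Finally, $e_i\equiv N+1-pi\pmod{d-1}$. As $p$ is prime to $d-1$ and $g<d-1$, the integers $e_1,\dots,e_g$ are distinct.
\end{proof}

Write $\Phi_i^{(\ell)}$ for the $\ell$-th derivative of $\Phi_i$ with respect to $t$, and put $(z)_\ell=z(z-1)\cdots(z-\ell+1)$, with $(z)_0=1$.

\begin{proposition}\label{P:W}
If \eqref{E:star} holds, then the Wronskian matrix
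\[
W=\bigl(\Phi_i^{(\ell)}\bigr)_{1\le i\le g,\ 0\le\ell\le g-1}
\]
is invertible over $\kappa(t)$.
\end{proposition}

\begin{proof}
Let $c_it^{e_i}$ be the leading term of $\Phi_i$. Then $t^\ell\Phi_i^{(\ell)}$ equals $c_i(e_i)_\ell\,t^{e_i}$ plus terms of lower degree. So the coefficient of $t^{e_1+\dots+e_g}$ in $\det\bigl(t^\ell\Phi_i^{(\ell)}\bigr)$ is
\[
c_1\cdots c_g\,\det\bigl((e_i)_\ell\bigr)=c_1\cdots c_g\prod_{i<i'}(e_{i'}-e_i).
\]
Here Vandermonde's formula applies because $(z)_\ell$ is monic of degree $\ell$. By Lemma~\ref{L:degree} the product is nonzero in $\kappa$.
\end{proof}

\section{Hasse--Witt matrix mod $p$}\label{S:HW}

We now compare $W$ with the matrix $M$ attached to $f$ by \eqref{E:M}. Since $x\,\partial_xf=d\cdot f-(d-1)ax-dt$, the product rule gives, for all $j,m\ge1$,
\begin{equation}\label{E:parts}
\partial_x(x^jf^m)=(j+dm)\,x^{j-1}f^m-m\bigl((d-1)a\,x^j+dt\,x^{j-1}\bigr)f^{m-1}.
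\end{equation}

\begin{proposition}\label{P:M}
If \eqref{E:star} holds, then $M$ is invertible over $\kappa(t)$.
\end{proposition}

\begin{proof}
Let $\lambda=(\lambda_1,\dots,\lambda_g)\in\kappa(t)^g$ satisfy $\lambda M=0$. Define a $\kappa(t)$-linear form on $\kappa(t)[x]$ by
\[
L(u)=\sum_{i=1}^g\lambda_i\,[x^{pi-1}]\,u.
\]
It vanishes on $x$-derivatives, because $[x^{pi-1}]\,\partial_xu=pi\,[x^{pi}]\,u=0$. We claim that
\begin{equation}\label{E:claim}
L(x^{j-1}f^{n+k})=0\qquad\text{whenever $j\ge1$, $k\ge0$ and $j+k\le g$.}
\end{equation}
For $k=0$ this is the equation $\lambda M=0$. For $k\ge1$, apply $L$ to \eqref{E:parts} with $m=n+k$. The left side gives zero, and by induction on $k$ so do the two terms containing $f^{m-1}$. What remains is
\[
(j+dm)\,L(x^{j-1}f^{n+k})=0.
\]
Since $2(j+dm)=w(j,k)+pd$ is prime to $p$ by \eqref{E:star}, the claim follows.

Taking $j=1$ in \eqref{E:claim} gives $L(f^{N-\ell})=0$ for $0\le\ell\le g-1$. As $\partial_tf=1$, we have $\Phi_i^{(\ell)}=(N)_\ell\,[x^{pi-1}]\,f^{N-\ell}$, and so
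\[
\sum_{i=1}^g\lambda_i\Phi_i^{(\ell)}=(N)_\ell\,L(f^{N-\ell})=0\qquad(0\le\ell\le g-1).
\]
Thus $\lambda W=0$, and Proposition~\ref{P:W} gives $\lambda=0$.
\end{proof}

\section{Generic ordinarity of the hyperelliptic families}\label{S:final}

The polynomial $f$ is monic of degree one in $t$, hence irreducible in $\kappa(t)[x]$ by Gauss's lemma. Since $\partial_xf\ne0$, it is separable. So $y^2=f$ defines a curve of genus $g$ over $\kappa(t)$, to which the Hasse--Witt criterion applies.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take $\kappa=\cO_F/\fp$ and $a=\alpha\bmod\fp$. We have $p>P^+(d)>d$, and $a\ne0$ because $p\nmid N_{F/\Q}(\alpha)$. The generic fiber of $\cC_\alpha$ modulo $\fp$ is the curve $y^2=f$ over $\kappa(t)$. By Proposition~\ref{P:M} it suffices to check \eqref{E:star}.

The integers $w(j,k)$ in \eqref{E:star} are positive, and the largest is $w(1,\lfloor d/2\rfloor-1)$. If $d$ is odd, it equals $(d-4)d+2=P^+(d)<p$. If $d$ is even, it equals $(d-3)d+2=2P^+(d)<2p$, and all the $w(j,k)$ are even. In both cases the odd prime $p$ divides none of them.
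\end{proof}

When \eqref{E:star} fails, an entire row of $M$ vanishes, as we now show.

\begin{proof}[Proof of Theorem~\ref{T:exact}]
Proposition~\ref{P:M} shows that \eqref{E:star} is sufficient. Conversely, suppose that $p\mid w(j,k)$ with $j,k\ge1$ and $j+k\le d/2$. We have $0<w(j,k)<2kd<pd$ and $w(j,k)\equiv d\pmod2$. Hence $w(j,k)=p(d-2i)$ for some $1\le i\le g$, which rearranges to
\[
pi+j=d(n-k+1).
\]
In the expansion $f^n=\sum_{q=0}^n\binom nq x^{dq}(ax+t)^{n-q}$, the exponents of $x$ in the $q$-th summand lie between $dq$ and $(d-1)q+n$. For $q>n-k$ they are at least $pi+j$. For $q\le n-k$ they are at most
\[
d(n-k)+k=pi+j+k-d\le pi-d/2<pi-g.
\]
So none of $x^{pi-1},\dots,x^{pi-g}$ occurs in $f^n$. The $i$-th row of $M$ is zero, and the curve is not ordinary.
\end{proof}

For example, the primes $p>d$ at which ordinarity fails form the sets $\{7\}$, $\varnothing$, $\{11,23\}$ and $\{13\}$ for $d=5,6,7$ and $8$ respectively.

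\begin{corollary}\label{C:even}
For even $d$, Theorem~\ref{T:main} remains true with $P^+(d)$ replaced by $\max\{d,(d^2-5d+2)/2\}$.
\end{corollary}

\begin{proof}
Again we only have to check \eqref{E:star}. If $j+k=d/2$, then $w(j,k)=2k(d-1)$ has no prime factor greater than $d$. Otherwise $j+k\le g$, and $w(j,k)$ is a positive even integer not exceeding $w(1,g-1)=d^2-5d+2<2p$.
\end{proof}

\begin{thebibliography}{Zhu26b}

\bibitem[AH19]{AH19}
J.~D. Achter and E.~W. Howe, \emph{Hasse--Witt and Cartier--Manin matrices: a warning and a request}, in: Arithmetic Geometry: Computation and Applications, Contemp. Math. \textbf{722}, Amer. Math. Soc., 2019, 1--18.

\bibitem[BD10]{BD10}
A.~Bostan and P.~Dumas, \emph{Wronskians and linear independence}, Amer. Math. Monthly \textbf{117} (2010), 722--727; arXiv:1301.6598.

\bibitem[HS14]{HS14}
D.~Harvey and A.~V. Sutherland, \emph{Computing Hasse--Witt matrices of hyperelliptic curves in average polynomial time}, LMS J. Comput. Math. \textbf{17A} (2014), 257--273; arXiv:1402.3246.

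\bibitem[Kat18]{Kat18}
N.~M. Katz, lecture, 2018, as reported in \cite[Conjecture 1.1]{Zhu26a}.

\bibitem[Man61]{Man61}
Yu.~I. Manin, \emph{The Hasse--Witt matrix of an algebraic curve}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{25} (1961), 153--172.

\bibitem[Mil72]{Mil72}
L.~Miller, \emph{Curves with invertible Hasse--Witt-matrix}, Math. Ann. \textbf{197} (1972), 123--127.

\bibitem[SV19]{SV19}
V.~Schechtman and A.~Varchenko, \emph{Solutions of KZ differential equations modulo $p$}, Ramanujan J. \textbf{48} (2019), 655--683.

\bibitem[Vla24]{Vla24}
M.~Vlasenko, \emph{Cohomology and congruences}, arXiv:2412.13313.

\bibitem[Yui78]{Yui78}
N.~Yui, \emph{On the Jacobian varieties of hyperelliptic curves over fields of characteristic $p>2$}, J. Algebra \textbf{52} (1978), 378--410.

\bibitem[Zhu26a]{Zhu26a}
H.~J. Zhu, \emph{Construction of generically ordinary families of hyperelliptic curves}, arXiv:2606.31783, version of August 23, 2026.

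\bibitem[Zhu26b]{Zhu26b}
H.~J. Zhu, \emph{Generically ordinary one-parameter hyperelliptic families are dense}, arXiv:2608.22779.

\end{thebibliography}

\end{document}
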